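\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\def\bfu{{\mathbf u}}
\def\bfv{{\mathbf v}}
\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}
\def\bfa{{\mathbf a}}
\def\bfc{{\mathbf c}}
\def\bfn{{\mathbf n}}
\def\bfo{{\mathbf 0}}
\def\bfe{{\mathsf e}}
\def\R{{\mathbb R}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cascade without a Taylor scale condition]
{Energy cascade in 3D inviscid flows without a Taylor scale condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dascaliuc and Gruji\'c proved that a dissipative weak solution of the 3D Euler equations has an energy cascade through all physical scales if its anomalous Taylor scale is small. We show that, up to a Galilean transformation, nonzero anomalous dissipation is enough. Every open region in which energy is dissipated contains a cascade in an open set of inertial frames, and for bounded solutions this set is dense. In frames that follow the eddies, the cascade takes place in nearly all small eddies, counted by their dissipation. An example shows that the change of frame cannot be avoided.
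\end{abstract}
\maketitle

\section{Introduction}

We study the transfer of energy to small scales in weak solutions of the 3D Euler equations,
\[
\partial_t\bfu+\dv(\bfu\otimes\bfu)+\nabla p=0,\qquad \dv\bfu=0,
\]
with $\bfu\in L^3_{loc}$ and $p\in L^{3/2}_{loc}$ in space-time. Following Duchon and Robert \cite{DR00}, we call a solution \emph{dissipative} if
\begin{equation}\label{lee}
D:=-\partial_t\tfrac12|\bfu|^2-\dv\Bigl(\bigl(\tfrac12|\bfu|^2+p\bigr)\bfu\Bigr)\ge0 .
\end{equation}
Then $D$ is a Radon measure, the \emph{anomalous dissipation}.

\medskip

In Onsager's picture of turbulence \cite{On49}, such a loss of energy goes together with a cascade that never terminates. Dissipative solutions with $D\neq0$ are now known to exist in several regularity classes \cite{DLS10,Is22,DK22,GKN}. It is also known that fluxes defined by filtering or by velocity increments converge to $D$ as the scale tends to zero \cite{CET94,DR00,E03,No24}.

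Dascaliuc and Gruji\'c \cite{DG11,DG12} considered a different quantity, the actual flux of energy into balls of radius $R$. They averaged it in time and over a cover of an integral domain $B(\bfx_0,R_0)$. The main theorem of \cite{DG12} states that this average $\Phi_R$ is comparable to the mean anomalous dissipation $\varepsilon_0$, for all $0<R\le R_0$ and all covers with given multiplicities $(K_1,K_2)$, provided that
\begin{equation}\label{taylor}
\tau_0:=\Bigl(\frac{R_0^2}{T}\frac{\bfe_0}{\varepsilon_0}\Bigr)^{1/2}<cR_0 .
\end{equation}
Here $\bfe_0$ is the mean energy, $2T$ is the averaging time, and $c$ is a small constant. They verified \eqref{taylor} near a dissipating singularity that is isolated in space. The condition is retained in \cite{DG12b}, and we know of no general result without it. It is a serious restriction. It asks the domain to dissipate much more energy than it holds, which a homogeneous decaying flow cannot do.

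\medskip

The question addressed here is whether $D\ne0$ alone produces the cascade. We ask for a sharper conclusion than that of \cite{DG12}. Let $\varepsilon_R$ be the dissipation averaged over the same cover as $\Phi_R$, and let $0<\gamma<1$. We say that there is a \emph{$\gamma$-cascade} on $B(\bfx_0,R_0)$ if $\varepsilon_0>0$ and
\begin{equation}\label{casc}
\frac{1-\gamma}{K_1}\,\varepsilon_0\le(1-\gamma)\,\varepsilon_R\le\Phi_R\le(1+\gamma)\,\varepsilon_R\le(1+\gamma)K_2\,\varepsilon_0
\end{equation}
for every $0<R\le R_0$ and every $(K_1,K_2)$-cover at scale $R$.

In a prescribed frame the answer is negative. We observe in Section 3 that the construction of De Lellis and Sz\'ekelyhidi \cite{DLS10} yields a solution with $D=d\bfx\,dt$ and $\Phi_R\equiv0$. However, the Galilean transformation
\[
\bfu^V(\bfx,t)=\bfu(\bfx+tV,t)-V,\qquad p^V(\bfx,t)=p(\bfx+tV,t)
\]
merely transports $D$, whereas it changes the flux. Our main result is that this is the only obstruction.

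\begin{thm}\label{main}
Let $\bfu$ be a dissipative solution on an open set $Q\subset\R^3\times\R$, with $D(Q)>0$. Fix $K_1$, $K_2$ and $0<\gamma<1$. There is a nonempty open set $\cG\subset\R^3$ with the following property. For each $V\in\cG$ there is a time cut-off such that, for every sufficiently small $R_0$, the solution $\bfu^V$ has a $\gamma$-cascade on some ball of radius $R_0$, all averages being taken inside $Q$. Moreover:
\begin{enumerate}
\item[(i)] $\cG$ is dense if $\bfu$ is locally bounded, or if $\supp D$ has Hausdorff dimension greater than $3$ in space-time;
\item[(ii)] $\R^3\setminus\cG$ lies in a quadric if Lebesgue measure is absolutely continuous with respect to $D$ on some ball in $Q$.
\end{enumerate}
\end{thm}

The proof is a rigidity argument. If an open set of frames sees no cascade, then $|\bfu-V|^2$ has bounded variation along the lines of velocity $V$ that carry dissipation. Pencils of such lines issuing from ten points make $\bfu$ bounded and of bounded deformation, and such flows conserve energy. This confines $D$ to a Lipschitz hypersurface, which is treated through one-sided traces.

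\medskip

In Theorem \ref{main} the time cut-off depends on the solution. Our second result, Theorem \ref{moving}, allows any prescribed cut-off and is quantitative. It lets each ball of radius $R_0$ move with the mean velocity of the fluid in it. For every dissipative solution of finite energy, the balls without a $\gamma$-cascade then carry an amount of dissipation bounded by a multiple of the second order structure function at scale $R_0$, and this tends to zero with $R_0$. The use of such frames to remove sweeping is an old idea. It appears in the physics literature in \cite{BL87}, and cylinders along a mollified flow are used in \cite{Va10,Ya20,DI24}.

\section{Ensemble averages; change of frame}

We recall the setting of \cite{DG12}. A \emph{time cut-off} with \emph{window} $W=(t_0,t_0+2T)$ is a function
\[
\eta\in C_c^\infty(W),\qquad 0\le\eta\le1,\qquad \eta=1\ \text{ on the plateau }(t_0+T/4,\,t_0+5T/4).
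\]
Let $0<\delta\le 1$ and $C_0$ satisfy $|\eta'|\le C_0\eta^\delta/T$. One can always take $\delta=\frac12$ and $C_0=T(2\|\eta''\|_\infty)^{1/2}$.

Fix a radial, radially nonincreasing $\psi\in C_c^\infty(B(\bfo,2))$ equal to $1$ on $B(\bfo,1)$. Put $m=\int\psi$ and $\psi_0=\psi((\cdot-\bfx_0)/R_0)$. A \emph{$(K_1,K_2)$-cover at scale $R$} consists of $n$ balls $B(\bfx_i,R)$ covering $B(\bfx_0,R_0)$, such that
\begin{equation}\label{count}
R_0^3\le nR^3\le K_1R_0^3
\end{equation}
and no point of $B(\bfx_0,R_0)$ lies in more than $K_2$ of the doubled balls. The balls carry the smooth cut-offs $0\le\psi_i\le\psi_0$ of \cite[Section 2]{DG12}, those at the boundary being extended radially. We use only the following feature of that construction, which may be taken as part of the definition:
\begin{equation}\label{w}
\psi_0\le w:=\sum_{i=1}^n\psi_i\le K_2\psi_0 .
\end{equation}

Define a measure and a function of the space variable by
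\[
\mu(A)=\int_{A\times W}\eta\,dD,\qquad g(\bfx)=\int\eta'(t)\,\tfrac12|\bfu(\bfx,t)|^2\,dt .
\]
The averaged flux and dissipation at scale $R$ are
\[
\Phi_R=\frac1{nTR^3}\sum_{i=1}^n\iint\bigl(\tfrac12|\bfu|^2+p\bigr)\bfu\cdot\nabla\psi_i\,\eta\,d\bfx\,dt,
\qquad \varepsilon_R=\frac1{nTR^3}\int w\,d\mu .
\]
At the integral scale we set
\begin{gather*}
\varepsilon_0=\frac1{TR_0^3}\int\psi_0\,d\mu,\qquad
\sigma_0=\frac1{TR_0^3}\int|g|\,\psi_0\,d\bfx,\\
\bfe_0=\frac1{TR_0^3}\iint\tfrac12|\bfu|^2(\eta\psi_0)^\delta\,d\bfx\,dt .
\end{gather*}
The quantity $\sigma_0$, which does not appear in \cite{DG12}, measures the net change of the energy density across the window. The bound on $\eta'$, together with \eqref{count} and \eqref{w}, gives
\begin{equation}\label{basic}
\sigma_0\le\frac{C_0}T\,\bfe_0,\qquad \frac1{K_1}\,\varepsilon_0\le\varepsilon_R\le K_2\,\varepsilon_0 .
\end{equation}

\begin{obs}\label{const}
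Lemma 2.1 in the arXiv version of \cite{DG12} has $K_1$ where \eqref{count} gives $1/K_1$. With this correction, the argument there requires $c^2<1/(C_0K_1K_2)$ in \eqref{taylor}.
\end{obs}

The next lemma records a classical symmetry of the equations.

\begin{lem}\label{frame}
Let $\bfc=\bfc(t)$ be a curve of class $W^{2,3/2}_{loc}$. Then
\[
\bfu^\bfc(\bfx,t)=\bfu(\bfx+\bfc(t),t)-\dot\bfc(t),\qquad p^\bfc(\bfx,t)=p(\bfx+\bfc(t),t)+\ddot\bfc(t)\cdot\bfx
\]
is a dissipative solution. Its dissipation is the image of $D$ under $(\bfx,t)\mapsto(\bfx-\bfc(t),t)$.
\end{lem}

\begin{proof}
For smooth $\bfc$, the Euler equations follow from the chain rule. Let $k=\frac12|\bfu-\dot\bfc|^2$. Combining \eqref{lee} with the momentum equation multiplied by $\dot\bfc$, we get
\[
\partial_tk+\dv\bigl(k\bfu+p(\bfu-\dot\bfc)\bigr)+\ddot\bfc\cdot(\bfu-\dot\bfc)=-D .
\]
The last term on the left is the divergence of $(\ddot\bfc\cdot(\bfx-\bfc))(\bfu-\dot\bfc)$, and the claim follows on changing variables. In general, mollify $\bfc$. The corresponding velocities and pressures converge in $L^3_{loc}$ and $L^{3/2}_{loc}$.
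\end{proof}

\section{Energy cascade in a prescribed frame}

Testing \eqref{lee} with $\eta w$ gives
\[
\Phi_R=\varepsilon_R-\frac1{nTR^3}\int gw\,d\bfx .
\]
Suppose that $\varepsilon_0>0$. For any real number $\lambda$, it follows from \eqref{w} that
\begin{equation}\label{ratio}
\Bigl|\frac{\Phi_R}{\varepsilon_R}-(1-\lambda)\Bigr|
=\frac{\bigl|\int w\,(g\,d\bfx-\lambda\,d\mu)\bigr|}{\int w\,d\mu}
\le K_2\,\frac{\int\psi_0\,|g\,d\bfx-\lambda\,d\mu|}{\int\psi_0\,d\mu}.
\end{equation}
The right side depends neither on $R$ nor on the cover. For $\lambda=0$ it equals $K_2\sigma_0/\varepsilon_0$.

Next, let $\theta$ be the density of the part of $g\,d\bfx$ that is absolutely continuous with respect to $\mu$. It vanishes almost everywhere for the Lebesgue-singular part $\mu^s$ of $\mu$. By the Lebesgue--Besicovitch theorem, for $\mu$-a.e.\ $\bfx_0$,
\[
|g\,d\bfx-\theta(\bfx_0)\,d\mu|\bigl(B(\bfx_0,r)\bigr)=o\bigl(\mu(B(\bfx_0,r))\bigr)\qquad\text{as }r\to0 .
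\]
Since $\psi_0$ is an average of indicators of such balls with $r\le2R_0$, the right side of \eqref{ratio} with $\lambda=\theta(\bfx_0)$ tends to zero with $R_0$. Together with \eqref{basic}, this gives the following.

\begin{thm}\label{crit}
{\rm(a)} There is a $\gamma$-cascade on $B(\bfx_0,R_0)$ whenever
\begin{equation}\label{cond}
K_2\,\sigma_0<\gamma\,\varepsilon_0 .
\end{equation}

{\rm(b)} For $\mu$-a.e.\ $\bfx_0$, we have $\Phi_R/\varepsilon_R\to1-\theta(\bfx_0)$ as $R_0\to0$, uniformly in $R\le R_0$ and in the cover. In particular, for $\mu^s$-a.e.\ $\bfx_0$ there is a $\gamma$-cascade on every sufficiently small ball centered at $\bfx_0$.
\end{thm}

\begin{obs}
By \eqref{basic} and Remark \ref{const}, condition \eqref{taylor} implies \eqref{cond}. The isolated singularity of \cite[Section 4]{DG12} is the case of (b) in which $\mu$ is a point mass.
\end{obs}

\begin{obs}
Every $\gamma$-cascade is local in scale in the sense of \cite{DG12}. Indeed, by \eqref{casc}, the ratio of the fluxes $R^3\Phi_R$ and $r^3\Phi_r$ is within a factor $K_1K_2\frac{1+\gamma}{1-\gamma}$ of $(R/r)^3$.
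\end{obs}

Some hypothesis is needed as long as the frame is prescribed.

\begin{thm}\label{example}
There is a bounded dissipative solution on $\mathbb T^3\times(0,1)$ with $D=d\bfx\,dt$ for which $\Phi_R=0$ for every integral domain, scale, cover and time cut-off.
\end{thm}

\begin{proof}
We use \cite[Proposition 3.3 in the arXiv version]{DLS10} with the zero subsolution. For a bounded open set $\Omega$ and a positive continuous function $\bar e$ on $\overline\Omega\times[0,1]$, it provides a weak solution on $\R^3\times(0,1)$ with $\frac12|\bfu|^2=\bar e\,\mathbf 1_\Omega$ and $p=-\frac13|\bfu|^2$.

Take $\Omega=(0,1)^3$ and $\bar e=2-t$, and add the integer translates of this solution. Their supports overlap in a null set, so the sum is a periodic solution. It satisfies $\frac12|\bfu|^2=2-t$, and $(\frac12|\bfu|^2+p)\bfu=\frac13(2-t)\bfu$ is divergence free. Both claims follow.
\end{proof}

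\section{Cascade in frames moving with the eddies}

Let $\Omega$ be $\R^3$ or $\mathbb T^3$, with functions on the torus viewed as periodic. Let $\bfu\in L^2(\Omega\times(0,2T))$ be dissipative, and fix any time cut-off $\eta$ with window $(0,2T)$. Set $\bar\varepsilon=\frac1T\int_{\Omega\times(0,2T)}\eta\,dD$ and
\[
S_2(R_0)=\frac1{T\,|B(\bfo,2R_0)|}\int_0^{2T}\!\!\int_\Omega\int_{|\bfy|<2R_0}|\bfu(\bfx+\bfy,t)-\bfu(\bfx,t)|^2\,d\bfy\,d\bfx\,dt .
\]
Since translations are continuous in $L^2$, $S_2(R_0)\to0$ as $R_0\to0$. The mean velocity at scale $R_0$ is
\[
\bfv(\bfx,t)=\frac1{mR_0^3}\int\bfu(\bfx+\bfy,t)\,\psi(\bfy/R_0)\,d\bfy .
\]
It is divergence free and belongs to $L^2_tC^k_b$ for all $k$. Hence it has a volume preserving flow $X(\bfa,t)$ with $X(\bfa,T)=\bfa$. The momentum equation shows that $\partial_t\bfv$ is locally in $L^{3/2}_tC^k_\bfx$, so each trajectory is of class $W^{2,3/2}_{loc}$ and Lemma \ref{frame} applies to it.

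By the \emph{eddy} $\bfa$ we mean the integral domain $B(\bfo,R_0)$ for the solution $\bfu^\bfc$ with $\bfc=X(\bfa,\cdot)$. We write $\varepsilon_0(\bfa)$ and $\bfe_0(\bfa)$ for its mean dissipation and energy.

\begin{thm}\label{moving}
For every $R_0>0$ and $0<\gamma<1$ there is a measurable set $\mathcal B\subset\Omega$ such that each eddy $\bfa\notin\mathcal B$ has a $\gamma$-cascade, and
\[
\frac1m\int_\Omega\varepsilon_0(\bfa)\,d\bfa=\bar\varepsilon,\qquad
\frac1m\int_{\mathcal B}\varepsilon_0(\bfa)\,d\bfa\le\frac{72\,C_0K_2}{\gamma}\,\frac{S_2(R_0)}T .
\]
Thus, if $\bar\varepsilon>0$, the share of the dissipation carried by eddies without a $\gamma$-cascade tends to zero with $R_0$.
\end{thm}

\begin{proof}
By Lemma \ref{frame},
\[
\varepsilon_0(\bfa)=\frac1{TR_0^3}\int\eta(t)\,\psi\Bigl(\frac{\bfx-X(\bfa,t)}{R_0}\Bigr)\,dD .
\]
As $X(\cdot,t)$ preserves volume, integration in $\bfa$ gives the first identity. For the same reason,
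\[
\int_\Omega\bfe_0(\bfa)\,d\bfa\le\frac1{2TR_0^3}\int_0^{2T}\!\!\int_\Omega\int_{|\bfy|<2R_0}|\bfu(\bfx+\bfy,t)-\bfv(\bfx,t)|^2\,d\bfy\,d\bfx\,dt .
\]
We have $|B(\bfo,2)|\le8m$, so Jensen's inequality gives $\frac1T\|\bfu-\bfv\|_{L^2}^2\le8S_2(R_0)$. Adding and subtracting $\bfu(\bfx,t)$, we obtain
\[
\int_\Omega\bfe_0(\bfa)\,d\bfa\le8m\Bigl(S_2(R_0)+\frac1T\|\bfu-\bfv\|_{L^2}^2\Bigr)\le72\,m\,S_2(R_0).
\]
Let $\mathcal B=\{\bfa:\ \gamma T\varepsilon_0(\bfa)\le C_0K_2\bfe_0(\bfa)\}$. The stated bound follows by integrating over $\mathcal B$. Outside $\mathcal B$, condition \eqref{cond} holds by \eqref{basic}.
\end{proof}

\begin{obs}
On the unit torus, Kolmogorov scaling reads $S_2(R_0)\sim(\bar\varepsilon R_0)^{2/3}$. The exceptional share is then at most a multiple of $\bar\varepsilon^{-1/3}R_0^{2/3}/T$, which is the turnover time of an eddy divided by the averaging time.
\end{obs}

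\section{Cascade in inertial frames}

This section proves Theorem \ref{main}. Points of space-time are written $z=(\bfx,t)$, and a line with direction $(V,1)$ is said to have \emph{velocity} $V$. For an interval or ball $J$, we denote its concentric dilates by $\lambda J$. Put
\begin{gather*}
\kappa=\gamma/K_2,\qquad \pi_V(\bfx,t)=\bfx-tV,\qquad h_{V,\bfx}(t)=\tfrac12|\bfu(\bfx+tV,t)-V|^2,\\
O(V,W)=\{\bfx:\ (\bfx+tV,t)\in Q\ \text{ for all }t\in\overline W\}.
\end{gather*}
Let $\mu_{V,\eta}$ and $g_{V,\eta}(\bfx)=\int\eta'h_{V,\bfx}\,dt$ be the objects of Section 2 for $\bfu^V$. Define $\cF$ as the set of those $V$ for which
\begin{equation}\label{fail}
\kappa\,\mu_{V,\eta}\le|g_{V,\eta}|\,d\bfx\quad\text{on }O(V,W)
\end{equation}
for every window $W$ and every time cut-off $\eta$ with that window. Set $\cG=\R^3\setminus\cF$.

\begin{lem}\label{open}
The set $\cG$ is open, and each $V\in\cG$ has the cascade property stated in Theorem \ref{main}.
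\end{lem}

\begin{proof}
If $V\in\cG$, there are $\eta$ and $0\le f\in C_c(O(V,W))$ with $\int f\,d\nu>0$, where $\nu=\kappa\mu_{V,\eta}-|g_{V,\eta}|\,d\bfx$. This integral is continuous in $V$, and the condition on $\supp f$ is open in $V$. Hence $\cG$ is open.

The functions $f*\psi(\cdot/R_0)/(mR_0^3)$ converge uniformly to $f$, so they too have positive $\nu$-integral for all small $R_0$. By Fubini's theorem, $\int\psi((\bfx-\bfx_0)/R_0)\,d\nu>0$ for some $\bfx_0\in\supp f$. This is \eqref{cond}.
\end{proof}

It remains to show that $\cF$ is small. For a bounded open interval $J$, let $\mathcal C_J$ be the class of time cut-offs that are positive on $\overline J$ and have a window contained in $20J$. Call $0\le h\in L^1(J)$ \emph{tame on $J$} if
\begin{equation}\label{tame}
\|h\|_{L^\infty(I)}+|h'|(I)\le\frac{25}{|I|}\int_{3I}h\,dt
\end{equation}
for all open intervals $I$ with $3I\subset J$. Here $|h'|$ is the total variation of the distributional derivative. A line is called tame if its function $h_{V,\bfx}$ is tame.

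\begin{lem}\label{oneD}
If $0\le h\in L^1(20J)$ and $\int\eta'h\neq0$ for all $\eta\in\mathcal C_J$, then $h$ is tame on $J$.
\end{lem}

\begin{proof}
For each window with $\overline J\subset W\subset20J$, the members of $\mathcal C_J$ with that window form a nonempty convex set. On this set $\int\eta'h$ has a single sign. Reparametrizing $\eta$ affinely shows that the sign is locally constant in $W$. These windows form a connected family, so the sign is constant. By taking limits of convex combinations, the corresponding non-strict inequality holds for every cut-off with such a window.

Let $3I\subset J$, $M=|I|^{-1}\int_{3I}h$ and $T=5|J|$. Let $\zeta\in C_c^\infty(2I)$ with $0\le\zeta\le1$.

Suppose that the sign is negative. Take the window of length $2T$ whose plateau ends at the left endpoint of $3I$. It contains $\overline J$ and lies in $20J$. Choose a cut-off $\eta_0$ that is nondecreasing before the plateau, falls to $0$ within the left component of $3I\setminus2I$ with slope at most $4/|I|$ in absolute value, and vanishes afterwards. Then $\eta_0+\zeta$ is a cut-off with the same window. Since $h\ge0$,
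\[
\int\zeta'h\le-\int\eta_0'h\le4M .
\]
If the sign is positive, let the plateau begin at the right endpoint of $3I$. The window again contains $\overline J$ and lies in $20J$. Let $\eta_0$ rise from $0$ within the right component of $3I\setminus2I$ and be nonincreasing after the plateau. This gives $-\int\zeta'h\le4M$.

Now take $\chi\in C_c^\infty(2I)$ with $0\le\chi\le1$, $\chi=1$ on $I$ and $|\chi'|\le4/|I|$. For $\varphi\in C_c^\infty(I)$ with $|\varphi|\le1$, use $\zeta=(\chi\pm\varphi)/2$. In either case we get $|\int\varphi'h|\le12M$. Hence $|h'|(I)\le12M$ and $\|h\|_{L^\infty(I)}\le13M$.
\end{proof}

\begin{lem}\label{lines}
Let $V\in\cF$ and let $J$ be a bounded open interval. On $O(V,20J)$, the image of $D|_{\{t\in J\}}$ under $\pi_V$ has a density $\rho_J$, and for a.e.\ $\bfx$ in that set
\begin{equation}\label{lower}
\Bigl|\int\eta'h_{V,\bfx}\,dt\Bigr|\ge\kappa\,\rho_J(\bfx)\min_{\overline J}\eta\qquad\text{for all }\eta\in\mathcal C_J .
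\end{equation}
For $D$-a.e.\ $z$ with $t\in J$ and $\pi_Vz\in O(V,20J)$, the line of velocity $V$ through $z$ is tame on $J$. Finally, $D$ vanishes on $\cH^3$-null sets and on hyperplanes parallel to $(V,1)$.
\end{lem}

\begin{proof}
The existence of $\rho_J$, and \eqref{lower} for a single $\eta$, follow from \eqref{fail}. Apply this to a countable $C^1$-dense subset of $\mathcal C_J$ and pass to the limit to get \eqref{lower} for all $\eta$ at once. Lemma \ref{oneD} then applies at almost every $\bfx$ with $\rho_J(\bfx)>0$, which proves the second claim. Countably many sets of the form $\{t\in J,\ \pi_Vz\in O(V,20J)\}$ cover $Q$. So $D$ vanishes on every set whose image under $\pi_V$ is Lebesgue null.
\end{proof}

We shall use two facts about energy conservation that are essentially known. The first is the mechanism found by Shvydkoy \cite{Sh09} for vortex sheets and developed in \cite{DIN}. The second is a special case of a theorem of Inversi \cite{In25}. We prove them in the form needed here. Let
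\[
U=\bigl(-\bfu,\tfrac12|\bfu|^2\bigr),
\]
and let $EU$ be the symmetric part of the space-time gradient of this field on $\R^4$.

\begin{lem}\label{cons}
Let $\bfu$ be bounded near $z_0$.

{\rm(a)} Suppose that $\bfu(z_0+r\,\cdot)$ converges in $L^1_{loc}(\R^4)$, as $r\to0$, to a field $\bar\bfu$ with constant values $\bfu^\pm$ on the two sides of a hyperplane $\Pi$. Then $D(B(z_0,r))=o(r^3)$.

{\rm(b)} If $EU$ is a measure near $z_0$, then $D=0$ near $z_0$.
\end{lem}

\begin{proof}
(a) Let $z_0=0$. In a small cylinder $B\times I$ write $p=p_1+p_2$, where $p_1=(-\Delta)^{-1}\partial_i\partial_j(\mathbf 1_Bu^iu^j)\in L^\infty_tBMO$. Then $p_2$ is harmonic in $\bfx$, so $\nabla p_2\in L^1(I;L^\infty(\frac12B))$. Subtract from each $p_j(r\,\cdot)$ its spatial mean over the unit ball; this changes neither the equations nor the dissipation. The first part is then bounded in $L^2_{loc}$. On $\{|z|<M\}$, the second has $L^1$ norm at most
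\[
C_M\int_{|t|<Mr}\|\nabla p_2(t)\|_{L^\infty(\frac12B)}\,dt\longrightarrow0 .
\]
The velocities converge in $L^q_{loc}$ for all finite $q$. So every sequence $r\to0$ has a subsequence along which we obtain a solution $(\bar\bfu,\bar p)$, with $\bar p\in L^2_{loc}$, whose dissipation $\bar D$ is the limit of the measures $A\mapsto r^{-3}D(rA)$. It suffices to show that $\bar D=0$.

Let $(\bfn,n_0)$ be the unit normal of $\Pi$ and let $[\bfu]=\bfu^+-\bfu^-$. Incompressibility gives $[\bfu]\cdot\bfn=0$, so $\lambda=n_0+\bfu^\pm\cdot\bfn$ is the same on both sides. The momentum equation reads $\nabla\bar p=-\lambda[\bfu]\,\cH^3|_\Pi$. If $\bfn\ne\bfo$, taking the curl gives $\lambda[\bfu]\times\bfn=\bfo$. If $\bfn=\bfo$, the function $\bar p$ is constant in space for a.e.\ $t$. In both cases $\lambda[\bfu]=\bfo$ and $\nabla\bar p=\bfo$. Therefore
\[
\bar D=-\tfrac12\lambda[\bfu]\cdot(\bfu^++\bfu^-)\,\cH^3|_\Pi=0 .
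\]

(b) Let a subscript $r$ denote space-time mollification at scale $r$, and put $\mathcal R^r=\bfu_r\otimes\bfu_r-(\bfu\otimes\bfu)_r$. As in \cite{CET94}, the mollified energy balance gives $D=\lim\mathcal R^r:\nabla\bfu_r$. Since $\mathcal R^r$ is symmetric, for test functions $\varphi\ge0$ supported near $z_0$ we have
\[
\int\varphi\,dD\le\limsup_{r\to0}\int\bigl(\varphi|\mathcal R^r|\bigr)_r\,d|EU|\le C\int_{\Sigma}\varphi\,d|EU| .
\]
Here $\Sigma$ is the set of non-Lebesgue points of $U$; the integrand is bounded and tends to zero off $\Sigma$. For a field of bounded deformation, the jump set $J_U$ is countably $\cH^3$-rectifiable and $|EU|(\Sigma\setminus J_U)=0$ \cite[Section 3 and Theorem 6.1]{ACD97}. Thus, near $z_0$, $D$ is concentrated on $J_U$, a set of $\sigma$-finite $\cH^3$ measure. By (a), its three-dimensional density is zero at every point of this set. Hence $D=0$ there.
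\end{proof}

The next lemma is the main step. Let $Q'$ be a space-time ball with $50Q'\subset Q$, and put $S=Q'\cap\supp D$.

\begin{lem}\label{key}
No two points of $S$ lie on a line whose velocity is an interior point of $\cF$.
\end{lem}

\begin{proof}
Suppose that $z_1,z_2$ are two such points. Let $J$ be the double of the interval between their times. For $t\in\overline{20J}$ the line through them stays in $Q$. We can therefore choose a ball $\mathcal V\subset\cF$, balls $N\ni z_1$ and $N'\ni z_2$ in $Q'$, and an interval $I$ so that:
\begin{itemize}
\item every line meeting both $N$ and $N'$ has velocity in $\mathcal V$;
\item the lines meeting $N'$ with velocity in $\mathcal V$ stay in a fixed compact subset of $Q$ for $t\in\overline{20J}$;
\item $I$ contains the times of $N$, and $\overline{3I}\subset J$ contains no time of $\overline{N'}$.
\end{itemize}
For a Borel representative of $\bfu$, tameness is a Borel condition on lines, since it can be checked with countably many intervals and test functions. By Lemma \ref{lines} and Fubini's theorem, there is a set $Y\subset N'$ with $D(Y)=D(N')>0$ such that, for each $y\in Y$ and a.e.\ $V\in\mathcal V$, the line of velocity $V$ through $y$ is tame on $J$.

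\medskip

\noindent\emph{Claim. If $z_0\in N$ and the matrices $(z_0-y)\otimes(z_0-y)$, $y\in Y$, span the symmetric $4\times4$ matrices, then $D=0$ near $z_0$.}

\medskip

Fix $y\in Y$, with time $t_y$. Use the coordinates $(V,t)\in\mathcal V\times3I$ given by $z=y+(t-t_y)\xi$, where $\xi=(V,1)$. In these coordinates the function
\[
h=\tfrac12|\bfu-V|^2=\xi\cdot U+\tfrac12|V|^2
\]
is integrable. Integrating \eqref{tame} over $\mathcal V$ shows that $\partial_th$ is a finite measure on $\mathcal V\times I$. In Cartesian coordinates this derivative is $\xi\cdot\nabla_z$, and it annihilates $V$ and $\xi$. So $\partial_th=EU:\xi\otimes\xi$, and $EU:(z-y)\otimes(z-y)$ is a measure in $N$. Choose ten points $y$ whose matrices form a basis at $z_0$, and hence near $z_0$. Inverting a smooth matrix, we conclude that $EU$ is a measure near $z_0$.

We next show that $f=1+|\bfu|^2$ is bounded near $z_0$. Choose $y_1,\dots,y_4\in Y$ with $z_0-y_j$ linearly independent, and let $A_j^sz=z+s(z-y_j)$. Since $f$ is comparable to $1+h$, applying \eqref{tame} on short intervals gives, for each small $r>0$,
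\[
f(z)\le C_r\int_{-r}^rf(A_j^sz)\,ds\qquad\text{for a.e. }z\in N .
\]
The maps $A_j^s$ are invertible and affine, so by Fubini's theorem we may iterate. For a.e.\ $z$ near $z_0$,
\[
f(z)\le C_r^4\int_{(-r,r)^4}f\bigl(A_4^{s_4}A_3^{s_3}A_2^{s_2}A_1^{s_1}z\bigr)\,ds .
\]
At $s=0$ the argument of $f$ has the partial derivatives $z-y_j$. For small $r$ it is therefore a diffeomorphism of $(-r,r)^4$ into $N$, with Jacobian bounded below uniformly for $z$ near $z_0$. Hence $f(z)\le C\|f\|_{L^1(N)}$. The claim now follows from Lemma \ref{cons}(b).

\medskip

By the claim, for each $z\in S\cap N$ there is a nonzero quadratic form $q_z$ such that the polynomial $P_z(y)=q_z(y-z)$ vanishes on $Y$. If $q_z$ had rank at most $2$, then $Y$ would lie in two hyperplanes through $z$. A hyperplane through $z$ that meets $N'$ is parallel to some $(V,1)$ with $V\in\mathcal V$, so Lemma \ref{lines} would give $D(Y)=0$. Thus $q_z$ has rank at least $3$, and $P_z$ is irreducible.

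The common zeros of two non-proportional irreducible polynomials on $\R^4$ form a set of dimension at most $2$. Such a set is $D$-null by Lemma \ref{lines}, and cannot contain $Y$. So all the $P_z$ are multiples of one polynomial $P$. Since $\nabla P_z(z)=0$, the set $S\cap N$ lies in $\{\nabla P=0\}$, which is a line or a point. Therefore $D(N)=0$, contradicting $z_1\in S$.
\end{proof}

Suppose now that $\cF$ has an interior point. A Galilean transformation translates $\cF$, so we may assume that $B(\bfo,2b)\subset\cF$ for some $b>0$. By Lemma \ref{key}, $S$ lies in the graph of a function $t=\omega(\bfx)$ on $\R^3$ with Lipschitz constant at most $1/(2b)$. By Lemma \ref{lines} with $V=\bfo$, $D|_{Q'}$ is the image of a measure $d(\bfx)\,d\bfx$ under $\bfx\mapsto z_\bfx=(\bfx,\omega(\bfx))$. Let $A=\{d>0\}$.

\begin{lem}\label{trace}
For a.e.\ $\bfx\in A$, the field $\bfu$ has approximate limits $\bfu^\pm(\bfx)$ at $z_\bfx$ from the two sides of the graph. For each $|V|\le b$ and a.e.\ $\bfx\in A$, the essential one-sided limits of $\frac12|\bfu-V|^2$ at $z_\bfx$ along the line of velocity $V$ are $\frac12|\bfu^\pm(\bfx)-V|^2$.
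\end{lem}

\begin{proof}
Let $\Psi(\bfx,s)=z_\bfx+s(V,1)$. We have $\pi_V\Psi=\bfx-\omega(\bfx)V$, and $\omega V$ has Lipschitz constant at most $\frac12$. So $\Psi$ is a bi-Lipschitz map of $\R^4$ onto itself, taking $\{\pm s>0\}$ to the two sides of the graph.

Put $H=\frac12|\bfu\circ\Psi-V|^2$. By Lemma \ref{lines}, for a.e.\ $\bfx\in A$ the function $H(\bfx,\cdot)$ has bounded variation near $0$, and so has essential one-sided limits $H^\pm(\bfx)$. By the theorems of Egorov and Lusin, almost all of $A$ is covered by countably many compact sets on which these limits are uniform and $H^\pm$ are continuous. At a density point $\bfx$ of such a set, $H$ has the one-sided approximate limits $H^\pm(\bfx)$ at $(\bfx,0)$.

Bi-Lipschitz maps preserve approximate limits, so $\frac12|\bfu-V|^2$ has the one-sided approximate limits $H^\pm(\bfx)$ at $z_\bfx$. Subtracting the result for $V=\bfo$ from those for the three coordinate vectors of length $b$ gives the existence of $\bfu^\pm$. The second claim follows from the uniqueness of approximate limits.
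\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{open}, only the assertions on the size of $\cG$ remain. We center $Q'$ at a point of $\supp D$, so that $A$ has positive measure whenever it is defined.

\medskip

\emph{$\cG$ is nonempty.} Suppose that $\cF=\R^3$. By Lemma \ref{key}, $S$ lies in a time slice $\{t=t_*\}$. Then Lemma \ref{trace} applies with $\omega\equiv t_*$ and every $b$. Let $J_k=(t_*-\frac1k,t_*+\frac1k)$, and let $\eta_k\in\mathcal C_{J_k}$ have plateau $J_k$ and be monotone on either side of it.

Fix $V$. For a.e.\ $\bfx\in A$ and all large $k$ we have $\rho_{J_k}(\bfx-t_*V)\ge d(\bfx)$. Letting $k\to\infty$ in \eqref{lower} gives
\[
\tfrac12\Bigl|\,|\bfu^-(\bfx)-V|^2-|\bfu^+(\bfx)-V|^2\Bigr|\ge\kappa\,d(\bfx)>0 .
\]
For a.e.\ $\bfx\in A$ this holds for all rational $V$, and so for all $V$. But the left side vanishes at $V=\frac12(\bfu^+(\bfx)+\bfu^-(\bfx))$, a contradiction.

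\medskip

\emph{Proof of {\rm(i)}.} If $\cG$ is not dense, then $\cF$ has an interior point. We have seen that $\supp D$ is then locally contained in a Lipschitz graph, so its dimension is at most $3$.

Suppose in addition that $\bfu$ is locally bounded. Choose a Lebesgue point $\bfx\in A$ of $d$ at which $\omega$ is differentiable and $\bfu^\pm(\bfx)$ exist. Then $\liminf_{r\to0}r^{-3}D(B(z_\bfx,r))>0$. On the other hand, Lemma \ref{cons}(a) applies at $z_\bfx$, with $\Pi$ the tangent hyperplane of the graph. This is a contradiction.

\medskip

\emph{Proof of {\rm(ii)}.} Suppose that no nonzero polynomial of degree at most two vanishes on $\cF$. Then there are $V_1,\dots,V_{10}\in\cF$ such that the matrices $\xi_j\otimes\xi_j$, with $\xi_j=(V_j,1)$, span the symmetric matrices. Let $z_0$ be the center of the given ball, and let $J$ be a short interval around its time. By Lemma \ref{lines} and the hypothesis on $D$, Lebesgue almost every line of velocity $V_j$ passing near $z_0$ is tame on $J$.

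We argue as in the Claim, with parallel lines in place of pencils. Integrating \eqref{tame} shows that each $EU:\xi_j\otimes\xi_j$, and hence $EU$, is a measure near $z_0$. Iterating with $A_j^sz=z+s\xi_j$ for four independent $\xi_j$ shows that $\bfu$ is bounded near $z_0$. By Lemma \ref{cons}(b), $D=0$ near $z_0$, which contradicts the hypothesis.
\end{proof}

\begin{obs}
Let $\bfu$ be locally bounded. Apply (i) to all rational balls meeting $\supp D$ and all rational $\kappa$, and use Baire's theorem. We find that a generic inertial frame sees a $\gamma$-cascade in every neighborhood of every point of $\supp D$, for all $\gamma$, $K_1$ and $K_2$. By Theorem \ref{example}, ``generic'' cannot be replaced by ``every'', even when $D$ is Lebesgue measure.
\end{obs}

\begin{obs}
The cut-off in Theorem \ref{main} is admissible in the sense of \cite{DG12}, but it need not be monotone on either side of its plateau. We have no bound on its constant $C_0$, which does not enter \eqref{casc}. We do not know whether a cut-off of prescribed shape suffices in inertial frames, as it does in Theorem \ref{moving}. Nor do we claim that $\cG$ is dense for unbounded solutions whose dissipation is confined to a Lipschitz hypersurface.
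\end{obs}

\end{document}
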